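# Ricci bounds for cones and warped products over essentially non-branching CD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Euclidean and spherical cones over any essentially non-branching CD(N−1,N) space satisfy CD(0,N+1) and CD(N,N+1). More generally, we give a necessary and sufficient condition for a warped product with a Riemannian base of any dimension and a non-smooth fibre to satisfy the curvature-dimension condition. The fibre need not be compact or infinitesimally Hilbertian. This proves a conjecture of Calisti, Ketterer and Sämann in positive definite signature.

## 1. Introduction

A *space* is a complete separable metric space with more than one point and a locally finite Borel measure of full support. CD is the curvature-dimension condition in the form of [St], and MCP is the measure contraction property of [O]. We abbreviate "essentially non-branching" [RS] to e.n.b.

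Fix $N\in(1,\infty)$. Let $B$ be a complete connected Riemannian manifold of dimension $n\ge1$ with possibly empty smooth boundary. Let $f\ge0$ be smooth on $B$ with $f^{-1}(0)=\partial B$, and put $B^\circ=B\setminus\partial B$.

For a geodesic space $(X,d,m)$, the warped product $Y=B\times_f^NX$ is $B\times X$ with the length element and measure
$$\sqrt{|\dot\alpha|^2+f(\alpha)^2|\dot\beta|^2},\qquad m_Y=f^N\mathrm{vol}\otimes m .$$
Points at distance zero are identified. When $\operatorname{diam}X\le\pi$, the choices $([0,\infty),r)$ and $([0,\pi],\sin r)$ for $(B,f)$ give the Euclidean and spherical $N$-cones.

### Previous results

- Bacher and Sturm [BS] proved that a compact $N$-manifold has $\mathrm{Ric}\ge N-1$ if and only if its Euclidean cone is CD(0,N+1), and if and only if its spherical cone is CD(N,N+1). They later allowed weights.
- Ketterer [K1] proved CD for warped products whose fibre is a smooth weighted Finsler manifold. He conjectured an extension to metric measure spaces.
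- For infinitesimally Hilbertian (RCD) fibres, Ketterer treated cones [K2], and then one-dimensional bases with Lipschitz $f$ and compact fibre [K3].
- For general e.n.b. CD fibres, the best previous result is due to Calisti, Ketterer and Sämann [CKS]. Suppose $B$ is an interval, $f''+kf\le0$, $f'^2+kf^2\le\eta$, and $X$ is e.n.b. and CD$((N-1)\eta,N)$. They show that $Y$ satisfies the weaker condition MCP$(Nk,N+1)$, and they conjecture CD$(Nk,N+1)$. They also obtain converse statements for one-dimensional bases.

### New results

**Theorem 1.** Let $X$ be e.n.b. and satisfy MCP$(K',N')$ for some $K'\in\mathbb R$ and $N'\in(1,\infty)$. For $K\in\mathbb R$ put
$$\kappa=\sup_{B^\circ}\big(Kf^2+f\Delta f+(N-1)|\nabla f|^2\big).$$
The following are equivalent.

- **(a)** $B\times_f^NX$ is an e.n.b. CD$(K,n+N)$ space.
- **(b)** $\mathrm{Ric}_B-N\nabla^2f/f\ge K$ on $B^\circ$, $\kappa<\infty$, and $X$ is CD$(\kappa,N)$.

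Since CD implies MCP, the MCP assumption is a restriction only in (a)⇒(b).

**Corollary 2.** Let $X$ be e.n.b. If $X$ is CD$(N-1,N)$, then its Euclidean $N$-cone is CD$(0,N+1)$, its spherical $N$-cone is CD$(N,N+1)$, and both are e.n.b. Conversely, if $\operatorname{diam}X\le\pi$ and $X$ satisfies some MCP$(K',N')$, then either of these two CD conditions implies that $X$ is CD$(N-1,N)$.

**Corollary 3.** Let $B$ be a complete $n$-dimensional Alexandrov space of curvature $\ge k$ such that $B^\circ=B\setminus\partial B$ is a smooth Riemannian manifold. The boundary need not be smooth. Let $f\ge0$ be locally Lipschitz and smooth on $B^\circ$, with $f^{-1}(0)=\partial B$. Assume $f''+kf\le0$ along unit-speed geodesics and $|\nabla f|^2+kf^2\le\eta$ on $B^\circ$. If $X$ is e.n.b. and CD$((N-1)\eta,N)$, then $B\times^N_fX$ is e.n.b. and CD$((n+N-1)k,n+N)$.

The case $n=1$ is the conjecture of [CKS] stated above. For general $n$, Corollary 3 extends the main theorem of [K1], for $N>1$, from Finsler fibres to all e.n.b. CD fibres.

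**Corollary 4.** If (b) holds and $X$ is RCD$(\kappa,N)$, then $B\times_f^NX$ is RCD$(K,n+N)$.

For smooth $f$ with $f^{-1}(0)=\partial B$, this removes the two restrictions singled out in [K3], namely a one-dimensional base and a compact fibre. We do not treat fibres that fail to be e.n.b., bases with non-smooth interior, or Lorentzian cones.

### Method

By the theorem of Cavalletti and Milman, it suffices to control the measure along the transport rays of a 1-Lipschitz function $u$ on $Y$. We parametrize these rays by arclength *in the fibre* and factor the flow along them as
$$(a,x)\mapsto(a,x_t)\mapsto(a_t,x_t).$$
The first map moves the level sets of $u(a,\cdot)$ in $X$ at unit speed, so localization in $X$ controls its Jacobian. The second map acts on the smooth base, where a comparison of Hessians bounds its Jacobian. The product of the two bounds is a sharp upper support function for the density on the ray.

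Three ideas are borrowed. The treatment of singular points follows [BS, K1, AB]. The two-dimensional sheets in Proposition 4.4 and Section 7 come from [CKS]. The simultaneous use of signed distances from all level sets in Section 5 is inspired by the change-of-variables formula of [CMi].

## 2. Preliminaries

Put $M=n+N$. A *CD$(K,M)$ density* is a positive continuous function $h$ on an open interval such that $P=h^{1/(M-1)}$ satisfies $(M-1)P''+KP\le0$ in distributions. We write $e_t$ for evaluation of curves at time $t$. Analytic sets are measured with completed measures.

### Quoted results

Let $(V,d,m)$ be an e.n.b. space satisfying some MCP$(K',N')$. Such a space is proper and geodesic. A *ray* of a 1-Lipschitz function $v$ on $V$ is a maximal set that $v$ maps isometrically onto a nondegenerate closed interval. Let $T$ be the union of the rays.

**(F1)** [CMi, §7], [CMo3, §3]. There is a Borel set $T'\subset T$ with $m(T\setminus T')=0$, each point of which lies on exactly one ray. There is an essentially unique disintegration $m|_T=\int m_R\,d\mathfrak q(R)$ over the rays. For a.e. $R$, the measure $m_R$ is locally finite and concentrated on $R\cap T'$. It equals $h_R\mathcal H^1|_R$, with $h_R$ positive and continuous in the interior of $R$.

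**(F2)** [CMo2], [CMi], and [Li] for infinite measure. For $M>1$, the space $V$ is CD$(K,M)$ if and only if, for every $v$, almost every $h_R$ is a CD$(K,M)$ density.

**(F3)** [CMo1]. If $\mu_0,\mu_1\in\mathcal P_2(V)$ and $\mu_0\ll m$, then the optimal dynamical plan is unique and induced by a map, and $\mu_t\ll m$ for $t<1$.

**(F4)** [Kl]. On a geodesically convex weighted Riemannian manifold with Bakry–Émery tensor $\mathrm{Ric}_M\ge K$, the conditional measures on the rays of any 1-Lipschitz function have CD$(K,M)$ densities.

In (F1), positivity on the whole maximal ray is stated in [CMi] for finite measure. It also follows from (F3). If it failed, moving positive mass along rays to a fixed level of $v$ would give an optimal transport whose intermediate measures charge $T\setminus T'$.

We use two consequences. By (F1) for distance functions, spheres are null. By (F3) and measurable selection:

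**(F3′)** If $\Gamma\subset V^2$ is closed and $d^2$-cyclically monotone, then for a.e. $x$ at most one geodesic $\beta:[0,1]\to V$ has $\beta_0=x$ and $(\beta_0,\beta_1)\in\Gamma$.

We also need the following standard lemma.

**Lemma 2.1.** Let $w$ be a function on $B^\circ$ and let $E\subset B^\circ$ be compact. Suppose that at each point of $E$, $w$ is touched from above and below by functions with uniformly bounded $C^2$ norms on balls of uniform radius. Then $\nabla w|_E$ is Lipschitz. At a.e. point of $E$, $w$ has a second-order Taylor expansion whose Hessian is the approximate differential of $\nabla w|_E$.

*Proof.* In a chart, $|w(b)-w(a)-dw(a)(b-a)|\le C|b-a|^2$ for $a\in E$ and all nearby $b$. Comparing the expansions at two points gives the Lipschitz bound. Whitney's theorem gives $\tilde w\in C^{1,1}$ with the same 1-jet on $E$, so $|w-\tilde w|\le C'\operatorname{dist}(\cdot,E)^2$. The claim holds at each density point of $E$ where $\nabla\tilde w$ is differentiable. ∎

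### The metric of $Y$

Let $Y^\circ=B^\circ\times X$ and $\Sigma=Y\setminus Y^\circ$. Let $Z=B\times_f\mathbb R$. Its regular part $Z^\circ$ has metric $g_B+f^2d\theta^2$ and volume $f\,\mathrm{vol}\otimes d\theta$.

For $\theta\ge0$, let $D(a,b,\theta)$ be the distance from $(a,0)$ to $(b,\theta)$ in $Z$. It is symmetric in $a,b$ and nondecreasing in $\theta$. A curve $(\alpha,\beta)$ in $Y$ gives a curve $(\alpha,\theta)$ of equal length in $Z$, where $\theta$ is the arclength of $\beta$. Conversely, curves in a strip of $Z$ lift along geodesics of $X$. Hence
$$d_Y((a,x),(b,y))=D(a,b,d(x,y)).$$
In particular, each unit-speed geodesic $\omega$ of $X$ gives an isometrically embedded *sheet* $(a,\theta)\mapsto(a,\omega(\theta))$.

If $(\alpha,\beta)$ is a geodesic contained in $Y^\circ$, then $\beta$ is length minimizing and $(\alpha,\theta)$ is a minimizing geodesic of $Z^\circ$. With $\ell$ denoting arclength, $L=f^2\,d\theta/d\ell$ is constant along it. We call the geodesic *radial* if $L=0$.

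## 3. A smooth computation

Let $W$ be a smooth local solution of $|\nabla W|=1$ on $Z^\circ$. Along a gradient line, let $e=\nabla W$ and $A=\nabla^2W|_{e^\perp}$, and let $A^\circ$ be the trace-free part of $A$. Let $\mathcal J$ be the transversal Jacobian of the gradient flow, so that $(\log\mathcal J)'=\operatorname{tr}A$.

For a positive function $G(\theta)$, put $F=fG$ and $P=(\mathcal JF^{N-1})^{1/(M-1)}$. Wherever $G$ is twice differentiable, the Riccati equation $(\operatorname{tr}A)'=-|A|^2-\mathrm{Ric}_Z(e,e)$ gives
$$-(M-1)\frac{P''}{P}=\mathcal R_G(e,e)+|A^\circ|^2+\frac{n(N-1)}{M-1}\Big(\frac{\operatorname{tr}A}{n}-\frac{dF(e)}F\Big)^2, \tag{3.1}$$
where $\mathcal R_G=\mathrm{Ric}_Z-(N-1)\nabla^2F/F$. The warped product formulas read
$$\mathrm{Ric}_Z=\mathrm{Ric}_B-\nabla^2f/f-f\Delta f\,d\theta^2,\qquad \nabla^2F/F=\nabla^2f/f+(G''/G+|\nabla f|^2)\,d\theta^2 .$$
Therefore
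$$\mathcal R_G=\Big(\mathrm{Ric}_B-N\frac{\nabla^2f}{f}\Big)+\Big(-(N-1)\frac{G''}{G}-f\Delta f-(N-1)|\nabla f|^2\Big)d\theta^2. \tag{3.2}$$

**Lemma 3.1.** Assume (b). If $g$ is a CD$(\kappa,N)$ density, then $\mathcal Jf^{N-1}g(\theta)$ is a CD$(K,M)$ density in arclength along each gradient line.

*Proof.* At each point, $g^{1/(N-1)}$ is locally touched from above by a solution $G$ of $(N-1)G''+\kappa G=0$. For this $G$, (3.2) gives $\mathcal R_G\ge K$, and (3.1) gives $(M-1)P''+KP\le0$. So the required inequality holds at every point in the sense of upper support functions, and hence in distributions. ∎

## 4. Singular points, non-branching and measure contraction

Consider the following property.

**(S)** If a geodesic of $Y$ starts at $(a,x)\in Y^\circ$ and has an interior point in $\Sigma$, then it ends at a point $(b,y)\in Y^\circ$ with $d(x,y)=\operatorname{diam}X$.

**Lemma 4.1.** If (b) holds, then $Y$ is proper and satisfies (S).

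*Proof.* This is clear if $\partial B=\emptyset$. Otherwise, let $\alpha$ be a unit-speed minimizer in $B$ that starts in $B^\circ$ and first meets $\partial B$ at $p=\alpha(t_0)$. By (b), $\phi=f\circ\alpha$ satisfies $\phi''\le C\phi$ for some $C\ge0$. If $\phi'(t_0)=0$, then
$$\phi(t)\le C\int_t^{t_0}(s-t)\phi(s)\,ds.$$
This forces $\phi=0$ just before $t_0$, which is false. Thus $\alpha$ meets $\partial B$ transversally and $k_p:=|\nabla f(p)|>0$.

By the definition of $\kappa$, we have $\kappa\ge(N-1)k_p^2$. The Bonnet–Myers theorem [St] gives $k_p\operatorname{diam}X\le\pi$. So $X$ is compact and $Y$ is proper.

Now take a geodesic as in (S). Let $p$ be its first singular point, let $(b,y)$ be any representative of its endpoint, and put $\theta_0=d(x,y)$. Then $D(a,b,\theta_0)=d_B(a,p)+d_B(p,b)$. Let $a_\varepsilon,b_\varepsilon$ be the projections to $B$ of the points at distance $\varepsilon$ before and after $p$. Then $D(a_\varepsilon,b_\varepsilon,\theta_0)=2\varepsilon$.

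Choose coordinates $(v,r)$ centred and orthonormal at $p$, with $B=\{r\ge0\}$. After rescaling by $1/\varepsilon$, the metric on $\{0\le\theta\le\theta_0\}$ converges to $dv^2+dr^2+k_p^2r^2d\theta^2$. If $k_p\theta_0<\pi$, this is a convex Euclidean wedge. Along a subsequence, the two rescaled points converge to unit vectors in it. The first has $r>0$ by transversality, so the two vectors are not opposite. The segment joining them has length less than 2. This gives $D(a_\varepsilon,b_\varepsilon,\theta_0)<2\varepsilon$ for some small $\varepsilon$, a contradiction.

Hence $\theta_0\ge\pi/k_p\ge\operatorname{diam}X$. The endpoint is not in $\Sigma$, since otherwise we could have chosen $y=x$. ∎

In the next two statements we assume only that $X$ is e.n.b. and satisfies some MCP condition, that $Y$ is proper, and that (S) holds.

**Lemma 4.2.** Let $\Gamma\subset Y^2$ be closed and cyclically monotone for $d_Y$ or $d_Y^2$. Let $E$ be the set of $z\in Y^\circ$ for which some geodesic from $z$ to some $w$ with $(z,w)\in\Gamma$ has an interior point in $\Sigma$. Then $m_Y(E)=0$.

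*Proof.* The set $E$ is σ-compact. Suppose $z=(a,x)$ and $z'=(a,x')$ belong to $E$, with partners $w=(b,y)$ and $w'$. The points $z,z'$ have the same distance from each point of $\Sigma$. Hence $d_Y(z',w)\le d_Y(z,w)$ and $d_Y(z,w')\le d_Y(z',w')$.

Monotonicity forces equality in both. So a geodesic from $z'$ to $w$ has an interior singular point, and (S) gives $d(x',y)=\operatorname{diam}X$. The slice of $E$ over $a$ thus lies in a sphere of $X$. Fubini's theorem completes the proof. ∎

**Proposition 4.3.** $Y$ is e.n.b.

*Proof.* Let $\Gamma\subset Y^\circ\times Y^\circ$ be compact and $d_Y^2$-cyclically monotone. We show that for a.e. $z$, at most one geodesic with endpoints in $\Gamma$ starts at $z$. By exhaustion, every optimal dynamical plan between absolutely continuous measures is then concentrated on a set where $e_0$ is injective. This proves the proposition.

Rockafellar's construction gives a locally Lipschitz function $\varphi$ with
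$$\varphi(z')-\varphi(z)\le\tfrac12d_Y(z',w)^2-\tfrac12d_Y(z,w)^2\qquad((z,w)\in\Gamma,\ z'\in Y).$$
By Lemma 4.2 and Rademacher's theorem, we need only consider geodesics $(\alpha,\beta):[0,1]\to Y^\circ$ from $(a,x)$ to $(b,y)$ such that $\varphi(\cdot,x)$ is differentiable at $a$. The first variation formula gives $\dot\alpha(0)=-\nabla_a\varphi(a,x)$.

Put $\lambda=(\int_0^1f(\alpha)^{-2}dt)^{-1}$. The associated geodesic of $Z^\circ$ has $f^2\dot\theta=\lambda d(x,y)$. Rescaling its $\theta$-component shows that
$$D(a,b,\theta)^2\le\int_0^1|\dot\alpha|^2dt+\lambda\theta^2\qquad(\theta\ge0),$$
with equality at $\theta=d(x,y)$. Therefore $(x,y)$ belongs to
$$\Gamma_{a,\lambda}=\Big\{(x,y):\ \varphi(a,x')-\varphi(a,x)\le\tfrac\lambda2\big(d(x',y)^2-d(x,y)^2\big)\text{ for all }x'\Big\}.$$
This set is closed and $d^2$-cyclically monotone.

Let $\bar\beta$ be $\beta$ reparametrized with constant speed on $[0,1]$. For $0<s<1$,
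$$d(x',y)^2\le d(x',\bar\beta_s)^2/s+d(\bar\beta_s,y)^2/(1-s),$$
with equality at $x'=x$. Hence $(x,\bar\beta_{\lambda/\rho})\in\Gamma_{a,\rho}$ for every $\rho>\lambda$.

Fix $a$ and apply (F3′) to $\Gamma_{a,\rho}$ for all rational $\rho>0$. For a.e. $x$, any two of our geodesics from $(a,x)$, with data $(\lambda_i,\bar\beta^i)$, satisfy
$$\bar\beta^1(\lambda_1t/\rho)=\bar\beta^2(\lambda_2t/\rho)\qquad(t\in[0,1],\ \rho\in\mathbb Q,\ \rho>\max\lambda_i).$$
Comparing lengths, we see that they have the same value of $\lambda d(x,y)$. Their associated geodesics in $Z^\circ$ therefore have the same initial velocity, and so coincide. In particular $\lambda_1=\lambda_2$. Letting $\rho\downarrow\lambda_1$ gives $\bar\beta^1=\bar\beta^2$, so the two geodesics of $Y$ are equal. The set of points of non-uniqueness is σ-compact, so Fubini's theorem applies. ∎

**Proposition 4.4.** If (b) holds, then $Y$ satisfies MCP$(K,M)$.

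*Proof.* Given $o\in Y$ and a Borel set $E$ of finite positive measure, we need a measure $\Pi$ on geodesics from $o$ with
$$(e_1)_\#\Pi=m_Y|_E,\qquad (e_t)_\#\big(\tau_{K,M}^{(t)}(\text{length})^M\,\Pi\big)\le m_Y\quad(0<t<1). \tag{4.1}$$
Here $(\tau^{(t)}_{K,M})^M=t\,(\sigma^{(t)}_{K,M-1})^{M-1}$ are the usual distortion coefficients.

First let $o=(b,x_0)\in Y^\circ$. Apply (F1) and (F2) to $d(x_0,\cdot)$. This writes $m_Y$ as a superposition of measures $f^{N-1}g_R(\theta)\,\mathrm{vol}_Z$ on sheets $B^\circ\times(0,\theta_R)$, where $g_R$ is a CD$(\kappa,N)$ density and $\theta_R\le\operatorname{diam}X$.

By (S), minimizers from $(b,0)$ to points of such a sheet stay in $Z^\circ$. Use geodesic polar coordinates about $(b,0)$, up to the cut locus, and apply Lemma 3.1. This writes $m_Y$ as a superposition of measures $h(\ell)\,d\ell$ on geodesics issuing from $o$, with each $h$ a CD$(K,M)$ density.

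Such a density satisfies $h(t\ell)\ge\sigma^{(t)}_{K,M-1}(\ell)^{M-1}h(\ell)$. So the contraction $\ell\mapsto t\ell$ satisfies (4.1) on each geodesic. Integrating gives (4.1) on $Y$.

If $o\in\Sigma$, approximate $o$ by regular points. The corresponding measures $\Pi$ are tight because $Y$ is proper. Then (4.1) passes to the limit by lower semicontinuity of $\tau^{(t)}_{K,M}$. ∎

Thus, under (b), the results (F1) and (F2) apply to $Y$.

## 5. The Jacobian estimate

Assume (b), and put $\mu=\mathrm{vol}\otimes m$ on $Y^\circ$. Fix a 1-Lipschitz function $u$ on $Y$, with sets $T'\subset T$ as in (F1). Fix $\delta>0$ and a compact set $C\subset Y^\circ$. Put $I=(-\delta,\delta)$.

Let $\mathcal G$ be the set of continuous curves $\gamma=(\alpha,\xi):[-2\delta,2\delta]\to C$ such that $\xi$ is a unit-speed geodesic of $X$ and
$$u(\gamma_t)-u(\gamma_s)=d_Y(\gamma_s,\gamma_t)\qquad(s\le t).$$
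These are pieces of rays, parametrized by arclength in the fibre. Assume $\mathcal G\neq\emptyset$. The length $\int f(\alpha_t)^2L^{-1}dt$ is at most $\operatorname{diam}C$, and $L\le f$. So $L$ is bounded between positive constants on $\mathcal G$, and $\mathcal G$ is compact.

For $E\subset Y$ put
$$\Phi_t(E)=\{\gamma_t:\gamma\in\mathcal G,\ \gamma_0\in E\}.$$

**Proposition 5.1.** There is a bounded Borel function $J\ge0$ on $Y^\circ\times I$, vanishing outside $e_0(\mathcal G)\times I$, with the following properties.

1. For every Borel set $E\subset Y^\circ$ and every interval $I'\subset I$,
$$\int_{I'}\mu(\Phi_t(E))\,dt\le\int_{I'}\int_EJ(z,t)\,d\mu(z)\,dt .$$
2. For a.e. $z\in e_0(\mathcal G)$ there is a unique $\gamma\in\mathcal G$ with $\gamma_0=z$. Moreover $J(z,0)=1$, and $f(\alpha_t)^{N-2}J(z,t)$ is a CD$(K,M)$ density as a function of arclength along $\gamma$.

*Proof.* For $\gamma\in\mathcal G$ write $\gamma_0=(a,x)$. Let $\zeta\in T_aB$ be the $B$-component of the unit velocity of $(\alpha_t,t)$ at $t=0$.

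For $\zeta'\in TB^\circ$ with $|\zeta'|<1$, consider the geodesic of $Z^\circ$ whose unit velocity at height $\theta=0$ has $B$-component $\zeta'$ and positive $\theta$-component. Let $Q_t(\zeta')$ be its $B$-coordinate at height $\theta=t$, when this exists. Then $Q_t$ is smooth near $\zeta$, and $\alpha_t=Q_t(\zeta)$.

Let $-2\delta<s<t<2\delta$. The segment of $(\alpha_t,t)$ over $[s,t]$ extends as a minimizer beyond both ends. It is therefore the unique minimizer between its ends and has no conjugate points. So $D$ is smooth near $(\alpha_s,\alpha_t,t-s)$, and $\partial_\theta D=L$ at that point.

For $0<|t|\le\delta$ put
$$\psi_t(b)=u(\gamma_t)-\operatorname{sgn}(t)\,D(b,\alpha_t,|t|).$$
By the first variation formula,
$$\psi_t(a)=u(\gamma_0),\qquad\nabla\psi_t(a)=\zeta,\qquad Q_t(\nabla\psi_t(b))=\alpha_t\ \text{ for $b$ near $a$}. \tag{5.1}$$

**Step 1: an intermediate potential.** Define
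$$U(b,y,t)=\begin{cases}\min_{d(x',y)\le t}u(b,x')&t\ge0,\\ \max_{d(x',y)\le -t}u(b,x')&t\le0.\end{cases}$$
Since $X$ is proper and geodesic, $U$ is continuous. It is nonincreasing and Lipschitz in $t$.

We claim that for $\gamma\in\mathcal G$, $t\in I$, $|t'-t|<\delta$ and $b\in B^\circ$,
$$u(\gamma_\delta)-D(b,\alpha_\delta,\delta+t'-t)\le U(b,\xi_t,t')\le u(\gamma_{-\delta})+D(b,\alpha_{-\delta},\delta-t'+t). \tag{5.2}$$
Suppose $t'\ge0$. Every $x'$ with $d(x',\xi_t)\le t'$ has $d(x',\xi_\delta)\le\delta+t'-t$. Since $u$ is 1-Lipschitz, this gives the lower bound. The competitor $x'=\xi_{t-t'}$ gives the upper bound. The case $t'\le0$ is symmetric.

At $(b,t')=(a,t)$ both bounds equal $u(\gamma_0)$, and they are smooth nearby. Hence, at the point $(a,\xi_t,t)$,
$$U=u(\gamma_0),\qquad\nabla_bU=\zeta,\qquad\partial_tU=-L. \tag{5.3}$$

Put $\Theta(\gamma,t)=(\alpha_0,\xi_t,t)$ and $\Omega=\Theta(\mathcal G\times I)$. By (5.3), $\zeta$ and $L$ are well-defined functions on $\Omega$. By (5.2) and compactness of $\mathcal G$, Lemma 2.1 applies to $U(\cdot,y,t)$ on the compact set
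$$\Omega_{y,t}=\{a:(a,y,t)\in\Omega\}.$$

Taking $t=0$, we find that for $\mu$-a.e. $(a,x)\in e_0(\mathcal G)$ the function $u(\cdot,x)$ has a second-order expansion at $a$. We denote its Hessian by $H_\gamma$ when $\gamma_0=(a,x)$. These Hessians are uniformly bounded.

**Step 2: motion in the fibre.** We claim that a.e. point of $\Omega$ has exactly one preimage under $\Theta$. We also claim that there are a measure $\nu$ on $\mathcal G$ and a Borel family of CD$(\kappa,N)$ densities $g_\gamma$ on $I$, with $g_\gamma(0)=1$, such that
$$\Theta_\#\big(g_\gamma(t)\,d\nu(\gamma)\,dt\big)=(\mu\otimes dt)|_\Omega,\qquad(e_0)_\#\nu\le\mu. \tag{5.4}$$

Let $\Psi(a,y,t)=(a,y,U(a,y,t))$. For fixed $(a,y)$, the function $U(a,y,\cdot)$ is Lipschitz and monotone, with derivative $-L\ne0$ at points of $\Omega$. So $\Psi$ is injective on $\Omega$. The one-dimensional area formula gives
$$\Psi_\#\big(L\,(\mu\otimes dt)|_\Omega\big)=(\mu\otimes ds)|_{\Psi(\Omega)}. \tag{5.5}$$

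Now slice $\Psi(\Omega)$ by fixing $(a,s)$. Let $\mathcal G_{a,s}$ be the set of $\gamma\in\mathcal G$ with $\alpha_0=a$ and $u(\gamma_0)=s$. By (5.3), the slice is
$$X_{a,s}=\bigcup_{\gamma\in\mathcal G_{a,s}}\xi(I).$$
If it is nonempty, consider the signed distance
$$r(y)=\operatorname{sgn}(u(a,y)-s)\,\operatorname{dist}\big(y,\{u(a,\cdot)=s\}\big).$$
It is 1-Lipschitz because $X$ is geodesic.

Let $\gamma\in\mathcal G_{a,s}$ and $0<t<2\delta$. If $d(x',\xi_t)<t$, then
$$u(a,x')\ge u(\gamma_t)-D(a,\alpha_t,d(x',\xi_t))>u(\gamma_t)-D(a,\alpha_t,t)=s.$$
The strict inequality holds because $D(a,\alpha_t,\cdot)$ is nondecreasing and has derivative $L>0$ at $t$. Since $u(a,\xi_0)=s$, we get $r(\xi_t)=t$. The same holds for $t<0$.

Thus each such $\xi$ is the part $\{|r|\le2\delta\}$ of a ray of $r$, parametrized by $r$. By (F1) on $X$, $m$-a.e. $y\in X_{a,s}$ determines $\xi$ and $t=r(y)$. By (5.3) it then determines $\zeta$, and hence $\alpha$. Together with (5.5), this proves the a.e. uniqueness of preimages.

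Let $\Lambda$ be the image of $(\mu\otimes dt)|_\Omega$ under $\Theta^{-1}$. It is a finite Borel measure on $\mathcal G\times I$. By (5.5),
$$L\Lambda=\iint\Lambda^{a,s}\,d\mathrm{vol}(a)\,ds,$$
where $\Lambda^{a,s}$ is the measure on $\mathcal G_{a,s}\times I$ that corresponds to $m|_{X_{a,s}}$ under $(\gamma,t)\mapsto\xi_t$.

By (F1) and (F2) for $r$, the conditional measures of $\Lambda^{a,s}$ given $\gamma$ have CD$(\kappa,N)$ densities on $I$. The quantities $a,s,L$ are functions of $\gamma$. By uniqueness of disintegration, the conditional measures of $\Lambda$ given $\gamma$ therefore have such densities too. Normalizing them at $t=0$ gives $\Lambda=g_\gamma(t)\,d\nu\,dt$. This is the first part of (5.4).

On the exceptional $\nu$-null set, let $g_\gamma$ be one fixed CD$(\kappa,N)$ density on $I$ with value 1 at 0. Such a density exists because $4\delta\le\operatorname{diam}X$. All CD$(\kappa,N)$ densities on $I$ with value 1 at 0 are uniformly bounded.

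For compact $S\subset\mathcal G$, let $S_\varepsilon$ be the set of $(a,y)$ such that $d(y,x)\le\varepsilon$ for some $(a,x)\in e_0(S)$. Then $\Theta(S\times(-\varepsilon,\varepsilon))\subset S_\varepsilon\times(-\varepsilon,\varepsilon)$. Fatou's lemma gives
$$\nu(S)\le\liminf_{\varepsilon\to0}\frac{\Lambda(S\times(-\varepsilon,\varepsilon))}{2\varepsilon}\le\lim_{\varepsilon\to0}\mu(S_\varepsilon)=\mu(e_0(S)).$$
This proves the second part of (5.4).

**Step 3: motion in the base.** For a symmetric form $H$ on $T_aB$, choose a smooth function $\psi$ with $\nabla\psi(a)=\zeta$ and $\nabla^2\psi(a)=H$. Let $j_\gamma(t;H)$ be the absolute Jacobian determinant at $a$ of $b\mapsto Q_t(\nabla\psi(b))$. Clearly $j_\gamma(0;H)=1$.

The differential of this map is affine in $H$. For $t\ne0$ it vanishes at $H=\nabla^2\psi_t(a)$, by (5.1). Hence
$$j_\gamma(t;H)=c_\gamma(t)\,\big|\det\big(H-\nabla^2\psi_t(a)\big)\big|, \tag{5.6}$$
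where $c_\gamma(t)$ is the absolute Jacobian of $Q_t|_{T_aB}$ at $\zeta$. We have $c_\gamma(t)>0$, because $b'\mapsto-\operatorname{sgn}(t)\nabla_aD(a,b',|t|)$ is a smooth local right inverse of $Q_t|_{T_aB}$.

For fixed $(y,t)$, define on $\Omega_{y,t}$ the map
$$S_{y,t}(a)=Q_t(\nabla_aU(a,y,t)).$$
It sends $\alpha_0$ to $\alpha_t$ for every $\gamma\in\mathcal G$ with $\xi_t=y$. By Lemma 2.1 it is Lipschitz, and its Jacobian is a.e. equal to $j_\gamma(t;\nabla_a^2U(a,y,t))$.

By (5.4), for $\Lambda$-a.e. $(\gamma,t)$ this Jacobian formula holds at $\Theta(\gamma,t)$ and $H_\gamma$ exists. For $t>0$, the definition of $U$ gives
$$\psi_t\le U(\cdot,\xi_t,t)\le u(\cdot,x),$$
with equality throughout at $a$. Therefore, at $a$,
$$0\le\nabla_a^2U-\nabla^2\psi_t\le H_\gamma-\nabla^2\psi_t .$$
For $t<0$ all these inequalities are reversed. The determinant is monotone on positive semidefinite forms, so in both cases (5.6) gives
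$$\operatorname{Jac}S_{\xi_t,t}(a)\le j_\gamma(t):=j_\gamma(t;H_\gamma).$$

The slice of $\Phi_t(E)$ over $y$ is the image under $S_{y,t}$ of $\{\alpha_0:\gamma\in\mathcal G,\ \gamma_0\in E,\ \xi_t=y\}$. Apply the area formula in $B$, integrate in $(y,t)$, and use Step 2. We obtain
$$\int_{I'}\mu(\Phi_t(E))\,dt\le\int_{I'}\int_{e_0^{-1}(E)}j_\gamma(t)g_\gamma(t)\,d\nu(\gamma)\,dt .$$

Each $z\in e_0(\mathcal G)\cap T'$ is the centre of a unique $\gamma\in\mathcal G$. Put $J(z,t)=j_\gamma(t)g_\gamma(t)$ for such $z$ when $H_\gamma$ exists, and put $J=0$ otherwise. This function is Borel and bounded. Assertion 1 follows from $(e_0)_\#\nu\le\mu$.

**Step 4: the bound is a CD density.** Fix $\gamma$ for which $H_\gamma$ exists. Choose a smooth $\psi$ with the 2-jet of $u(\cdot,x)$ at $a$. Since $|\zeta|<1$, the problem
$$|\nabla W|=1,\qquad W(\cdot,0)=\psi,\qquad\partial_\theta W>0$$
is noncharacteristic near $(a,0)\in Z^\circ$. Its characteristics are the geodesics $t\mapsto(Q_t(\nabla\psi(b)),t)$. The zeros of $j_\gamma$ are the focal points, along our geodesic, of the level set of $W$ through $(a,0)$. In particular they are isolated.

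In fact $j_\gamma$ has no zero in $I$. For $0<t<t'<\delta$, the triangle inequality gives $\psi_t\le\psi_{t'}\le u(\cdot,x)$, with equality at $a$. So
$$0\le H_\gamma-\nabla^2\psi_{t'}(a)\le H_\gamma-\nabla^2\psi_t(a).$$
By (5.6), a zero at $t$ would force $j_\gamma=0$ on $[t,\delta)$, which is impossible. Negative $t$ is symmetric.

Thus $W$ continues as a smooth solution along our geodesic for $t\in I$. In the coordinates $(b,t)$, the volume of $Z$ along this geodesic is
$$f\,j_\gamma\,d\mathrm{vol}(b)\,dt=(Lj_\gamma/f)\,d\mathrm{vol}(b)\,d\ell .$$
So the transversal Jacobian $\mathcal J$ is a constant multiple of $j_\gamma/f$. Hence $f^{N-2}j_\gamma g_\gamma$ is a constant multiple of $\mathcal Jf^{N-1}g_\gamma$. Lemma 3.1 gives assertion 2. ∎

## 6. Proof of (b)⇒(a)

By Section 4 and (F2), it remains to prove that, for each 1-Lipschitz $u$ on $Y$, a.e. conditional density $h_R$ is a CD$(K,M)$ density.

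Apply Lemma 4.2 to $\{(z,w):u(w)-u(z)=d_Y(z,w)\}$ and to its transpose. It shows that the interior of a.e. ray lies in $Y^\circ$. Such a ray is either radial or has $L>0$.

**Radial rays.** The radial rays in $B\times\{x\}$ are rays of $u(\cdot,x)$ on $B$. By (S), $B^\circ$ is geodesically convex. The tensor $\mathrm{Ric}_M$ of $(B^\circ,f^N\mathrm{vol})$ is $\mathrm{Ric}_B-N\nabla^2f/f\ge K$. Apply (F4) for each $x$. Fubini's theorem and uniqueness of disintegration give the claim for a.e. radial ray.

**Non-radial rays.** Put $\mu_R=f^{-N}m_R$, where $m_R$ is the conditional measure of $m_Y$. Parametrize the interior of $R$ by fibre arclength $\theta$, and write $\mu_R=\varrho(\theta)\,d\theta$. Since $d\theta/d\ell=L/f^2$,
$$h_R=Lf^{N-2}\varrho . \tag{6.1}$$

Fix a family $\mathcal G$ as in Section 5. Let $\mathcal S\subset T'$ be a measurable union of sets $R\cap T'$. A curve of $\mathcal G$ through a point of $T'$ lies in the unique ray through that point. Therefore
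$$\Phi_t(E)\cap\mathcal S\subset\Phi_t\big(E\cap(\mathcal S\cup(T\setminus T'))\big).$$
The set $T\setminus T'$ is null and $\mathcal S$ is arbitrary. So Proposition 5.1(1) gives, for a.e. $R$,
$$\int_{I'}\mu_R(\Phi_t(E))\,dt\le\int_{I'}\int_EJ\,d\mu_R\,dt. \tag{6.2}$$

We can arrange (6.2) simultaneously for all $E$ in a countable generating algebra, all rational intervals $I'$, all rational $\delta$, and all $C$ in a compact exhaustion of $Y^\circ$. We can also arrange that, for each of these families, Proposition 5.1(2) holds at a.e. point of $R\cap e_0(\mathcal G)$.

Fix such an $R$ and a compact segment $R_0$ of its interior. Choose $\delta$ and $C$ so that $\mathcal G$ contains every piece of $R$ of fibre length $4\delta$ centred in $R_0$. The left side of (6.2) is then at least
$$\int_{I'}\int_{E\cap R_0}\varrho(\theta+t)\,d\theta\,dt .$$
This expression and the right side of (6.2) define finite measures in $E\times I'$. So the inequality between them extends to all Borel sets. By continuity in $t$, for a.e. $\theta\in R_0$,
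$$\varrho(\theta+t)\le\varrho(\theta)J(\theta,t)\qquad\text{for all }t\in I,$$
with equality at $t=0$.

By (6.1) and Proposition 5.1(2), $h_R$ is touched from above by a CD$(K,M)$ density at a.e. point of $R_0$, on neighbourhoods of uniform size. Put $P=h_R^{1/(M-1)}$. By Sturm comparison, there is $\varepsilon>0$ with the following property. For a dense set of $\ell_0\in R_0$, some solution of $(M-1)y''+Ky=0$ agrees with $P$ at $\ell_0$ and lies above $P$ on $(\ell_0-\varepsilon,\ell_0+\varepsilon)$.

It follows that
$$P((1-s)\ell_-+s\ell_+)\ge\sigma^{(1-s)}_{K,M-1}(\ell_+-\ell_-)P(\ell_-)+\sigma^{(s)}_{K,M-1}(\ell_+-\ell_-)P(\ell_+)$$
whenever $0<\ell_+-\ell_-<\varepsilon$ and the intermediate point lies in that dense set. Since $P$ is continuous, the inequality holds for every intermediate point in $R_0$. Thus $(M-1)P''+KP\le0$ in the interior of $R_0$. As $R_0$ was arbitrary, $h_R$ is a CD$(K,M)$ density. ∎

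## 7. Proof of (a)⇒(b)

Let $v$ be a 1-Lipschitz function on $X$. By (F1), its rays $R$ carry positive continuous densities $g_R=G_R^{N-1}$ on open intervals $I_R$, in the parameter $\theta=v$. On the corresponding sheets $B^\circ\times I_R$, the conditional measures of $m_Y$ are $f^{N-1}g_R\,\mathrm{vol}_Z$.

Choose a countable base of small, relatively compact, convex balls $O\subset Z^\circ$. For each $O$, choose a countable $C^2$-dense set among the smooth solutions $W$ on $\bar O$ of $|\nabla W|=1$, $\partial_\theta W>0$. Extend each $W$ to a 1-Lipschitz function on $Z$.

Since $D$ is nondecreasing in $\theta$, the function $u(a,x)=W(a,v(x))$ is 1-Lipschitz on $Y$. The gradient lines of $W$ in $O\cap(B^\circ\times I_R)$ lift to segments of rays of $u$. The conditional density of $m_Y$ on such a segment is proportional to $\mathcal Jf^{N-1}g_R(\theta)$.

Apply (F2) on $Y$ and uniqueness of disintegration. For a.e. $R$ and all the chosen $W$, this is a CD$(K,M)$ density on almost every segment. By continuity it is one on every segment. In particular, $G_R$ is locally semiconcave.

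Fix such an $R$, a point $\theta$ where $G_R$ has a second-order expansion, and any $a\in B^\circ$. At $(a,\theta)$, the right side of (3.1) is at least $K$ for every chosen $W$ whose ball contains that point.

Every pair $(e,A)$ with $|e|=1$, $d\theta(e)>0$ and $A$ symmetric on $e^\perp$ comes from the signed distance to a small hypersurface. By density, the inequality holds for all such pairs. Choose $A=(dF(e)/F)\,\mathrm{Id}$. Both square terms in (3.1) vanish, so
$$\mathcal R_{G_R}(e,e)\ge K.$$
By continuity and the symmetry $e\mapsto-e$, this holds for all unit vectors $e$.

By (3.2), we get $\mathrm{Ric}_B-N\nabla^2f/f\ge K$ at $a$, and
$$-(N-1)\frac{G_R''(\theta)}{G_R(\theta)}\ge\big(Kf^2+f\Delta f+(N-1)|\nabla f|^2\big)(a).$$
Taking $v$ to be a distance function ensures that such $R$ and $\theta$ exist. So the condition on $B$ holds and $\kappa<\infty$.

For arbitrary $v$, the semiconcave function $G_R$ satisfies $(N-1)G_R''+\kappa G_R\le0$ a.e., and hence in distributions. By (F2), $X$ is CD$(\kappa,N)$. This completes the proof of Theorem 1. ∎

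## 8. Proofs of the corollaries

**Corollary 2.** For $f=r$ with $K=0$, and for $f=\sin r$ with $K=N$, the condition on $B$ holds and $\kappa=N-1$. This gives the first assertion. If $\operatorname{diam}X\le\pi$ and $X$ satisfies an MCP condition, both cones are proper, and the cosine formulas for their distances give (S). They are therefore e.n.b. by Proposition 4.3, and (a)⇒(b) gives the converse. ∎

**Corollary 3.** Put $K=(n+N-1)k$. The bounds $\mathrm{Ric}_B\ge(n-1)k$ and $\nabla^2f\le-kf$ give the condition on $B$ in (b). They also give
$$Kf^2+f\Delta f+(N-1)|\nabla f|^2\le(N-1)(kf^2+|\nabla f|^2)\le(N-1)\eta .$$
The proof of (b)⇒(a) used smoothness at the boundary only in Lemma 4.1. So it remains to verify the conclusion of that lemma when $\partial B\ne\emptyset$.

Along a minimizer from an interior point to $\partial B$, the inequality $f''+kf\le0$ forces $f$ to reach zero with nonzero slope. Hence $\eta>0$ and $\operatorname{diam}X\le\pi/\sqrt\eta$. So $Y$ is proper.

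Take a geodesic as in (S). If it ended in $\Sigma$, it would project to a minimizer in $B$ along which $f$ has an interior zero. Since $f\ge0$ and $f''+kf\le0$, the function $f$ would vanish along the whole minimizer, which is false. So it ends in $Y^\circ$.

Finally, [AB, Proposition 7.2] states that under our hypotheses a minimizer joining two regular points through a singular point has fibre endpoints $\pi/\sqrt\eta$ apart. Applying this to the fibre $[0,\pi/\sqrt\eta]$, which has the same function $D$, gives (S). ∎

**Corollary 4.** RCD spaces are e.n.b. [RS], so $Y$ is CD$(K,M)$ by Theorem 1. It remains to show that $Y$ is infinitesimally Hilbertian.

For every $\varepsilon>0$, each $(a,x)\in Y^\circ$ has a neighbourhood that is $(1+\varepsilon)$-bi-Lipschitz, with comparable measures, to an open subset of $\mathbb R^n\times(X,f(a)d,m)$. This product is infinitesimally Hilbertian, because products of RCD spaces are RCD [AGS].

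Minimal weak upper gradients are local. They are unchanged on passing to a comparable measure, and they change by a factor of at most $1+\varepsilon$ under such a bi-Lipschitz map. So the pointwise parallelogram identity holds a.e. on $Y^\circ$ up to a factor $(1+\varepsilon)^4$. Letting $\varepsilon\to0$ and using $m_Y(\Sigma)=0$ completes the proof. ∎

## References

- [AB] S. Alexander, R. Bishop, *Curvature bounds for warped products of metric spaces*, Geom. Funct. Anal. 14 (2004).
- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Bakry–Émery curvature-dimension condition and Riemannian Ricci curvature bounds*, Ann. Probab. 43 (2015).
- [BS] K. Bacher, K.-T. Sturm, *Ricci bounds for Euclidean and spherical cones*, arXiv:1003.2114; extended version arXiv:1103.0197.
- [CKS] M. Calisti, C. Ketterer, C. Sämann, *Generalized cones admitting a curvature-dimension condition*, arXiv:2506.02723.
- [CMi] F. Cavalletti, E. Milman, *The globalization theorem for the curvature-dimension condition*, Invent. Math. 226 (2021).
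- [CMo1] F. Cavalletti, A. Mondino, *Optimal maps in essentially non-branching spaces*, Commun. Contemp. Math. 19 (2017).
- [CMo2] F. Cavalletti, A. Mondino, *Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds*, Invent. Math. 208 (2017).
- [CMo3] F. Cavalletti, A. Mondino, *New formulas for the Laplacian of distance functions and applications*, Anal. PDE 13 (2020).
- [K1] C. Ketterer, *Ricci curvature bounds for warped products*, J. Funct. Anal. 265 (2013).
- [K2] C. Ketterer, *Cones over metric measure spaces and the maximal diameter theorem*, J. Math. Pures Appl. 103 (2015).
- [K3] C. Ketterer, *Warped products over one-dimensional base spaces and the RCD condition*, arXiv:2506.10809.
- [Kl] B. Klartag, *Needle decompositions in Riemannian geometry*, Mem. Amer. Math. Soc. 249 (2017).
- [Li] Z. Li, *The globalization theorem for CD(K,N) on locally finite spaces*, arXiv:2212.07962.
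- [O] S. Ohta, *On the measure contraction property of metric measure spaces*, Comment. Math. Helv. 82 (2007).
- [RS] T. Rajala, K.-T. Sturm, *Non-branching geodesics and optimal maps in strong CD(K,∞)-spaces*, Calc. Var. Partial Differential Equations 50 (2014).
- [St] K.-T. Sturm, *On the geometry of metric measure spaces II*, Acta Math. 196 (2006).
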